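\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Divisors of generalized Carleson--Newman functions]{Divisors of generalized Carleson--Newman\\ inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the divisors of generalized Carleson--Newman inner functions, that is, of inner functions with the weak embedding property of Gorkin, Mortini, and Nikolski. The criterion is the finiteness of a nonlinear entropy, computed by an explicit recursion from the masses of the dyadic Carleson boxes. It involves an auxiliary function of one real variable, and we show that this cannot be avoided: the divisors do not form a Borel set. We also describe the divisors of inner functions with the sharp invertibility property, and of those with invertibility threshold less than one. Finally, we find the exact rate of decay near the zeros that separates Carleson--Newman Blaschke products from all other inner functions.
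\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta$ be an inner function in the unit disc $\D$, with zero set $Z(\Theta)$. We write $\rho(z,w)=|z-w|/|1-\bar wz|$, agree that $\rho(z,\varnothing)=1$, and put
$$
\eta_\Theta(\eps)=\inf\{|\Theta(z)|:\rho(z,Z(\Theta))\ge\eps\},\qquad 0<\eps<1.
$$
By a theorem of P.~Gorkin and R.~Mortini \cite{GM}, an estimate $\eta_\Theta(\eps)\ge c\,\eps^N$ holds for some $N$ exactly when $\Theta$ is a Carleson--Newman Blaschke product, that is, a finite product of interpolating ones. For the function theory used below we refer to \cite{G}.

One calls $\Theta$ a {\it generalized Carleson--Newman inner function}, or says that it has the weak embedding property (WEP), if $\eta_\Theta(\eps)>0$ for every $\eps$. This class is due to P.~Gorkin, R.~Mortini, and N.~Nikolski \cite{GMN}. They showed that it consists of those $\Theta$ for which $Z(\Theta)$ is dense in the spectrum of $H^\infty/\Theta H^\infty$, or, equivalently, for which
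$$
c_1(\delta,\Theta)=\sup\bigl\{\|1/f\|_{H^\infty/\Theta H^\infty}:\|f\|_\infty\le1,\ |f|\ge\delta\text{ on }Z(\Theta)\bigr\}
$$
is finite for every $\delta>0$.

Two related notions appeared later. The {\it invertibility threshold} $\delta(\Theta)\in[0,1]$ is the infimum of those $\delta$ for which $c_1(\delta,\Theta)<\infty$. N.~Nikolski and V.~Vasyunin \cite{NV} proved that it can take any value in $(0,1)$, and by \cite[Proposition~1]{BNT},
$$
\delta(\Theta)=\inf\{\eps:\eta_\Theta(\eps)>0\}
$$
(with $\inf\varnothing=1$). The {\it sharp invertibility property} (SIP) requires that an element of $H^\infty/\Theta H^\infty$ of norm one, whose modulus on $Z(\Theta)$ is close to $1$, have an inverse of norm close to $1$. A.~Borichev, A.~Nicolau, M.~Ouna\"{\i}es, and P.~Thomas \cite{BNOT} proved that this amounts to $\lim_{\eps\to1}\eta_\Theta(\eps)=1$. We use all three notions only through $\eta_\Theta$.

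An inner function is {\it wepable} if it divides an inner function with the WEP. It was asked in \cite{GMN} whether all inner functions are wepable. Borichev \cite{B} showed that they are not. He found the necessary condition
\begin{equation}\label{area}
\int_{\{|\Theta|<\eps\}}\frac{dm_2(z)}{1-|z|}<\infty\quad\text{for some }\eps>0,
\end{equation}
and proved that it can fail and that it is not sufficient. Borichev, Nicolau, and Thomas \cite{BNT} proved that a closed set $E\subset\T$ carries only wepable singular functions if and only if it has zero length and finite entropy. The sufficiency was extended to the SIP in \cite{BNOT}. O.~Ivrii and A.~Nicolau \cite{IN} showed that the measure of a singular function satisfying \eqref{area} lives on a countable union of such sets. None of these results decides whether a given inner function is wepable.

Here we give a necessary and sufficient condition, for the WEP as well as for the two related classes. We then prove that no Borel condition characterizes wepability; in particular, no refinement of \eqref{area} by countably many integral tests does. The differential inequality behind the criterion also yields a sharp form of the Gorkin--Mortini theorem.

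\section{Main results}

Let $\Theta=BS_\nu$, where $B$ is a Blaschke product and $S_\nu$ is the singular function of the measure $\nu$. Counting the zeros with multiplicities, set
$$
\sigma_\Theta=\nu+\sum_{\lambda\in Z(\Theta)}(1-|\lambda|^2)\delta_\lambda .
$$
For a finite positive measure $\sigma$ on $\overline\D$ let
$$
P\sigma(z)=\int K(z,w)\,d\sigma(w),\qquad K(z,w)=\frac{1-|z|^2}{|1-\bar wz|^2}.
$$
Thus $P\nu=\log(1/|S_\nu|)$. We identify $\T$ with $[0,1)$. The letters $I,J$ denote dyadic arcs $[k2^{-n},(k+1)2^{-n})$, $n\ge0$, and
$$
Q(I)=\{re^{2\pi ix}:x\in I,\ 1-|I|\le r\le1\}.
$$

A {\it gauge} is a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. It is {\it positive} if $\omega(t)>0$ for all $t>0$. Given $\sigma$, $\omega$, and $N\ge0$, define numbers $M_N(I)$, $|I|\ge2^{-N}$, starting with the shortest arcs, by
\begin{equation}\label{rec}
M_N(I)=\frac1{|I|}\Bigl(\sigma(Q(I))+\sum_{J\subsetneq I,\ |J|\ge2^{-N}}|J|\,\omega(M_N(J))\Bigr).
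\end{equation}
The {\it $\omega$-entropy} of $\sigma$ is
$$
\E_\omega(\sigma)=\sup_N\sum_{|I|\ge2^{-N}}|I|\,\omega(M_N(I)).
$$
By induction, $M_N(I)$ is non-decreasing in $N$, in $\omega$, and in the masses $\sigma(Q(J))$.

\begin{theorem}\label{T1}
For an inner function $\Theta$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Theta$ divides an inner function with the WEP.
\item There are an unbounded gauge $\omega$ and a function $U\in C^2(\D)$ such that $U\ge P\sigma_\Theta$ and
\begin{equation}\label{pde}
-(1-|z|^2)^2\Delta U\ge\omega(U).
\end{equation}
\item $\E_\omega(\sigma_\Theta)<\infty$ for some unbounded gauge $\omega$.
\item $B\Theta$ has the WEP for some Blaschke product $B$.
\end{enumerate}
The same holds with ``SIP'' and ``positive'' in place of ``WEP'' and ``unbounded'', and also with ``WEP and SIP'' and ``unbounded and positive''.
\end{theorem}

If the sum in \eqref{rec} is omitted, (iii) becomes a dyadic counterpart of \eqref{area}. The sum accounts for the zeros that have to be added, for the further zeros that these make necessary, and so on. Note that \eqref{rec} contains no interaction between neighboring arcs and no tails of the Poisson kernel. Hence wepability depends only on the numbers $\sigma_\Theta(Q(I))$, up to an automorphism of the dyadic tree.

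To see how the criterion is used, suppose that the family $\mathcal F$ of arcs with $\sigma_\Theta(Q(I))>0$ has finite total length. Put $m=\|\sigma_\Theta\|+1$ and choose a positive unbounded gauge with $\sum_{I\in\mathcal F}|I|\,\omega(m/|I|)\le1$. By induction, $M_N(I)=0$ off $\mathcal F$ and $M_N(I)\le m/|I|$ on $\mathcal F$, so $\E_\omega(\sigma_\Theta)\le1$. In view of \cite[Lemma~1]{BNT}, this contains the sufficiency of finite entropy proved in \cite{BNT,BNOT}.

For the invertibility threshold no gauge is needed. When $\omega=\mathbf 1_{(A,\infty)}$, the recursion is a marking rule: we mark $I$ if $\sigma(Q(I))$ plus the total length of the marked proper subarcs of $I$ exceeds $A|I|$. The entropy is the limit, as $N\to\infty$, of the total length of the marked arcs.

\begin{theorem}\label{T2}
For an inner function $\Theta$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Theta$ divides an inner function $\Theta_1$ with $\delta(\Theta_1)<1$.
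\item $\E_{\mathbf 1_{(A,\infty)}}(\sigma_\Theta)<\infty$ for some $A>0$.
\item For every $\eps\in(0,1)$ there is a Blaschke product $B$ such that $\delta(B\Theta)\le\eps$.
\end{enumerate}
\end{theorem}

One might expect these conditions to imply wepability, or at least hope for an equally explicit form of Theorem~\ref{T1}. The next result rules out both. We give the set $2^\N$ of all subsets of $\N$ its product topology; for analytic sets see \cite{Kec}.

\begin{theorem}\label{T3}
There is a singular inner function $\Theta=\prod_{k\ge1}\Theta_k$, where $\Theta_k=S_{a_k\delta_{\zeta_k}}$ and $\zeta_k\to1$, which satisfies the conditions of Theorem~\ref{T2}, is not wepable, and is such that
$$
\Bigl\{\Lambda\subset\N:\ \prod_{k\in\Lambda}\Theta_k\text{ is wepable}\Bigr\}
$$
is a complete analytic, hence non-Borel, subset of $2^\N$. There is also a Blaschke product with these properties, the $\Theta_k$ being its Blaschke factors.
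\end{theorem}

The map $\Lambda\mapsto\prod_{k\in\Lambda}\Theta_k$ is continuous for the locally uniform convergence. Therefore, the wepable functions do not form a Borel set of inner functions. A condition built from Borel functions of $\Theta$ by countably many sums, limits, and quantifiers over countable sets does define a Borel set, so it cannot be both necessary and sufficient. In particular, no countable family of gauges suffices in Theorem~\ref{T1}.

Our last result concerns the size of $\eta_\Theta$ outside the Carleson--Newman class. In \cite{B} there is an example outside this class with $\eta_\Theta(\eps)\ge\exp(-c/\eps^4)$, and it is shown that $\eta_\Theta$ can decay arbitrarily fast. The slowest possible decay corresponds to a linear gauge in \eqref{pde}.

\begin{theorem}\label{T4}
If an inner function $\Theta$ satisfies
$$
\limsup_{\eps\to0}\ \eps^2\log\frac1{\eta_\Theta(\eps)}<\frac{4\pi}{3\sqrt3},
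$$
then it is a Carleson--Newman Blaschke product. There is a Blaschke product which is not Carleson--Newman and for which this upper limit equals $4\pi/(3\sqrt3)$.
\end{theorem}

\section{Proofs}

The letters $c,C$ without indices denote positive absolute constants. We write $D(z,r)=\{w:\rho(z,w)<r\}$ and $\widetilde\Delta=(1-|z|^2)^2\Delta$. Since $(1-|w|^2)K(z,w)=1-\rho^2(z,w)$, every automorphism $\varphi$ of $\D$ satisfies
\begin{equation}\label{mob}
K(\varphi(z),\varphi(w))=K(z,w)\,K(\varphi(0),\varphi(w)),\qquad z\in\D,\ w\in\overline\D.
\end{equation}
By conformal invariance we get
\begin{gather}
K(z,w)\le\frac{1+\rho(z,z')}{1-\rho(z,z')}\,K(z',w),\label{har}\\
-\widetilde\Delta_zK(z,w)=4(1-|w|^2)K(z,w)^2.\label{lap}
\end{gather}
In particular, $P\sigma$ is always smooth and superharmonic. The inequalities $1-x^2\le2\log(1/x)\le(1-x^2)/x^2$, $0<x\le1$, give
\begin{equation}\label{mod}
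\frac12P\sigma_\Theta(z)\le\log\frac1{|\Theta(z)|}\le\frac{P\sigma_\Theta(z)}{\rho^2(z,Z(\Theta))}.
\end{equation}

The sets $T(I)=\{z\in Q(I):|z|<1-|I|/2\}$ partition $\D$. Let $\zeta_I\in\T$ be the midpoint of $I$, and let $z_I=\sqrt{1-|I|}\,\zeta_I$. Then $z_I\in T(I)$ and $|I|K(z,z_I)=1-\rho^2(z,z_I)$. Fix $r_0\in[1/2,1)$ such that $T(I)\subset D_I:=D(z_I,r_0)$ for all $I$. The discs $D_I$ have bounded overlap, and
\begin{equation}\label{box}
K(z,w)\ge c/|I|,\qquad z\in D_I,\ w\in Q(I).
\end{equation}

With a family $p=(p_I)$ of non-negative numbers we associate the measure $\tau_p=\sum_Ip_I|I|\delta_{z_I}$. For a non-negative superharmonic function $U\in C^2(\D)$ put
$$
b_I(U)=\int_{D_I}(-\Delta U)\,dm_2 .
$$
By the Riesz decomposition,
$$
U(z)\ge\frac1{4\pi}\int_\D(1-\rho^2(z,w))(-\Delta U)(w)\,dm_2(w).
$$
By \eqref{har}, $1-\rho^2(z,z_I)\le C(1-\rho^2(z,w))$ for $w\in D_I$. Hence
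\begin{equation}\label{riesz}
P\tau_{b(U)}\le CU,\qquad\text{and in particular}\quad\sum_Ib_I(U)|I|\le CU(0).
\end{equation}

The following lemma is what allows us to ignore the tails of the kernel. Wherever a potential is not produced by the mass of the box underneath, its square root is strongly superharmonic.

\begin{lemma}\label{L}
There is an absolute constant $\kappa>0$ with the following property. If $\tau\ne0$ is a finite positive measure on $\overline\D$ and $W=P\tau$, then for every $I$
$$
\tau(Q(I))\ge\kappa|I|\,W(z_I)\qquad\text{or}\qquad b_I(\sqrt W)\ge\kappa\sqrt{W(z_I)}.
$$
\end{lemma}

\begin{proof}
Let $G=\{w\in\overline\D:|w-1|<1/2\}$. For a probability measure $\mu$ on $\overline\D$ put $V=P\mu$ and
$$
F(\mu)=\mu(G)+\int_{|z|<r_0}(-\Delta\sqrt V)\,dm_2.
$$
Here
$$
-\Delta\sqrt V=\frac{-\Delta V}{2V^{1/2}}+\frac{|\nabla V|^2}{4V^{3/2}},
$$
and both terms on the right are non-negative. Suppose that the integral vanishes. Then $\Delta V(0)=0$, so $\mu(\D)=0$ by \eqref{lap}, and $V$ is harmonic in $\D$. Also $\nabla V=0$ near the origin, so $V\equiv1$. Thus $\mu$ is the normalized Lebesgue measure on $\T$, and $\mu(G)>0$. We conclude that $F(\mu)>0$ for all $\mu$. In the weak-$*$ topology the integral is continuous, and $\mu(G)$ is lower semicontinuous because $G$ is relatively open. By compactness, $F\ge8\kappa$ for some $\kappa>0$.

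Given $I$, let $\varphi(w)=\zeta_I(w+|z_I|)/(1+|z_I|w)$. By \eqref{mob} we have $W\circ\varphi=W(z_I)P\mu$, where $\mu$ is the probability measure
$$
\mu(E)=\frac1{W(z_I)}\int_{\varphi(E)}K(z_I,w)\,d\tau(w).
$$
If $w\in G$, then $|\varphi(w)-\zeta_I|<|I|/2$, so $\varphi(G)\subset Q(I)$. Moreover, $K(z_I,\cdot)\le4/|I|$. Using the conformal invariance of the integral of a Laplacian, we obtain
$$
8\kappa\le F(\mu)\le\frac{4\tau(Q(I))}{|I|\,W(z_I)}+\frac{b_I(\sqrt W)}{\sqrt{W(z_I)}},
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}:]
(a) {\it From a multiple to a supersolution.} Let $\Theta$ divide $\Theta_1$, and let $U=P\sigma_{\Theta_1}$. Then $U\ge P\sigma_\Theta$, and by \eqref{lap},
$$
-\widetilde\Delta U(z)=4\sum_{\lambda\in Z(\Theta_1)}(1-\rho^2(z,\lambda))^2 .
$$
Inequality \eqref{pde} holds with the gauge
$$
\omega(t)=\min\bigl(t,\ \inf\{-\widetilde\Delta U(z):U(z)\ge t\}\bigr),
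$$
where now $\inf\varnothing=\infty$. If $\eta_{\Theta_1}(\eps)>e^{-t/2}$ and $U(z)\ge t$, then by \eqref{mod} the disc $D(z,\eps)$ contains a zero of $\Theta_1$. Hence $\omega(t)\ge\min(t,4(1-\eps^2)^2)$. It follows that $\omega\not\equiv0$ if $\delta(\Theta_1)<1$, and that $\omega$ is positive if $\Theta_1$ has the SIP.

Suppose that $\Theta_1$ has the WEP. Given $n$, take $\eps$ so small that $D(0,1/2)$ contains $n$ disjoint discs $D(w,\eps)$, and let $t>6\log(1/\eta_{\Theta_1}(\eps))$. If $U(z)\ge t$, then by \eqref{har} and \eqref{mod} we have $|\Theta_1|\le e^{-t/6}<\eta_{\Theta_1}(\eps)$ on $D(z,1/2)$. This disc therefore contains at least $n$ zeros, and $-\widetilde\Delta U(z)\ge n$. Thus $\omega$ is unbounded.
\medskip

(b) {\it From a supersolution to finite entropy.} Write $\sigma=\sigma_\Theta$. Let $U\ge P\sigma$ satisfy \eqref{pde}, and put $p_I=b_I(U)$. Since $\int_{D_I}(1-|z|^2)^{-2}dm_2\ge1$, we have $p_I\ge\omega(\inf_{D_I}U)$. By \eqref{box} and \eqref{riesz}, for an absolute constant $C_0$,
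$$
\frac{(\sigma+\tau_p)(Q(I))}{|I|}\le C_0\inf_{D_I}U .
$$
So the gauge $\omega_1(t)=\omega(t/C_0)$ satisfies
$$
\omega_1\Bigl(\frac1{|I|}\Bigl(\sigma(Q(I))+\sum_{J\subset I}p_J|J|\Bigr)\Bigr)\le p_I .
$$
Run \eqref{rec} with this gauge. By induction, $\omega_1(M_N(I))\le p_I$, and hence $\E_{\omega_1}(\sigma)\le\sum_Ip_I|I|<\infty$. The gauge $\omega_1$ is unbounded, positive, or non-zero whenever $\omega$ is.
\medskip

(c) {\it Restoring the tails.} Now suppose that $\E_\omega(\sigma)<\infty$ for some gauge $\omega$. We may assume that $\sigma\ne0$. Put
$$
M(I)=\lim_NM_N(I),\quad p_I=\lim_N\omega(M_N(I)),\quad\tau=\sigma+\tau_p,\quad W=P\tau.
$$
By monotone convergence, $\tau$ is finite and $\tau(Q(I))/|I|=M(I)+p_I$. Also, $p_I\ge\omega(M(I)/2)$. Therefore $p_I\ge\min(t/2,\omega(t/4))$ for $t=\tau(Q(I))/|I|$.

Fix a number $L\ge1$; for Theorem~\ref{T1} we take $L=1$. Set
$$
q_I=L\bigl(p_I+b_I(\sqrt W)\bigr),\qquad
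\omega_2(t)=\min\bigl(\kappa t/2,\ \omega(\kappa t/4),\ \kappa\sqrt t\,\bigr).
$$
Again $\omega_2$ is unbounded, positive, or non-zero whenever $\omega$ is. By Lemma~\ref{L} and \eqref{riesz}, $\sum_Iq_I|I|<\infty$ and
\begin{equation}\label{closed}
q_I\ge L\,\omega_2(W(z_I)),\qquad P(\sigma+\tau_q)\le CL(W+\sqrt W).
\end{equation}
\smallskip

(d) {\it Placing the zeros.} If $q_I\ge1$, let $n_I=\lfloor\sqrt{q_I}\rfloor$. Cut $T(I)$ into $n_I^2$ cells by dividing the ranges of the modulus and of the argument into $n_I$ equal parts, and take one point in each cell. If $0<q_I<1$, take the single point $w_I=\sqrt{1-q_I|I|}\,\zeta_I\in Q(I)$. All these points together satisfy the Blaschke condition. Let $B$ be the corresponding product. We claim that
\begin{equation}\label{disc}
P\sigma_B(z)\le CP\tau_q(z)+C\sqrt{1-\rho^2(z,Z(B))},\qquad z\in\D.
\end{equation}

By \eqref{har}, the zeros attached to an arc with $q_I\ge1$ contribute at most $Cq_I|I|K(z,z_I)$ to $P\sigma_B(z)$. A zero $w_I$ contributes
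$$
q_I|I|K(z,w_I)=1-\rho^2(z,w_I).
$$
Write $z=(1-y)\zeta$, where $\zeta\in\T$, $0<y\le1$, and put $d_I=y+|\zeta-\zeta_I|$. We have $|1-\bar w_Iz|\ge cd_I$ and $|1-\bar z_Iz|\le C(d_I+|I|)$. So if $d_I\ge|I|$, then $K(z,w_I)\le CK(z,z_I)$, and we get the same bound as before.

It remains to treat the arcs with $d_I<|I|$. They satisfy $|I|>y$, and there is at most one of each length. Distinct dyadic arcs satisfy $|\zeta_I-\zeta_J|\ge2\min(|I|,|J|)$. Hence at most one arc with $d_I\le2^ky$ has length $|I|\ge2^ky$, and so at most $k+1$ of the remaining arcs satisfy $d_I\le2^ky$. Since $1-\rho^2(z,w_I)\le Cy/d_I$, we obtain
$$
\sum_{d_I<|I|,\ 0<q_I<1}\sqrt{1-\rho^2(z,w_I)}\le C\sum_{k\ge0}(k+1)2^{-k/2}\le C.
$$
Every term on the left is at most $\sqrt{1-\rho^2(z,Z(B))}$, and \eqref{disc} follows.
\medskip

(e) {\it Conclusion.} Let $z\in T(I)$ and $\rho(z,Z(B\Theta))\ge\eps$. By \eqref{mod}, \eqref{disc}, \eqref{closed}, and \eqref{har},
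\begin{equation}\label{f1}
\log\frac1{|B(z)\Theta(z)|}\le\frac{CL}{\eps^2}\Bigl(W(z_I)+\sqrt{W(z_I)}+\sqrt{1-\eps^2}\Bigr).
\end{equation}
If $q_I\ge1$, the cell containing $z$ contains a zero, so $\eps\le C/n_I$ and $1-\eps^2\ge c$. If $0<q_I<1$, then $1-\eps^2\ge q_I|I|K(z,w_I)\ge cq_I$ by \eqref{box}. In all cases,
\begin{equation}\label{f2}
\omega_2(W(z_I))\le\frac{q_I}L\le\frac{C(1-\eps^2)}{L\eps^2}.
\end{equation}

If $\omega$ is unbounded, then for each $\eps$ inequality \eqref{f2} bounds $W(z_I)$ independently of $z$, and \eqref{f1} gives $\eta_{B\Theta}(\eps)>0$. If $\omega$ is positive, then by \eqref{f2} we have $W(z_I)\to0$ uniformly as $\eps\to1$, and \eqref{f1} gives $\eta_{B\Theta}(\eps)\to1$. This completes the chain (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) in all three versions of Theorem~\ref{T1}, and (iv)$\Rightarrow$(i) is trivial.

We turn to Theorem~\ref{T2}. Under (i), steps (a) and (b) give $\E_{a\mathbf 1_{(t,\infty)}}(\sigma)<\infty$ for some $t>0$, $0<a\le1$. By the homogeneity of \eqref{rec},
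$$
\E_{\mathbf 1_{(t/a,\infty)}}(\sigma)\le\E_{\mathbf 1_{(t/a,\infty)}}(\sigma/a)=a^{-1}\E_{a\mathbf 1_{(t,\infty)}}(\sigma),
$$
which gives (ii). Under (ii), the gauge $\omega_2$ is non-zero. Given $\eps$, choose $L$ so large that the right-hand side of \eqref{f2} is less than $\sup\omega_2$. Then $W(z_I)$ is again bounded, and $\eta_{B\Theta}(\eps)>0$. This gives (iii), which obviously implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}:]
We construct measures whose entropy tests whether a gauge is large at each of finitely many prescribed points. We then use them to encode trees.
\medskip

(a) {\it Two operations.} Every unbounded gauge dominates a continuous unbounded one, so we use only continuous gauges in (a)--(d). For a finite measure $\nu$ on $[0,1)$ put
$$
X(\nu)=X_\omega(\nu)=\|\nu\|+\E_\omega(\nu),\qquad\Phi(t)=t+\omega(t),\quad\Phi(\infty)=\infty.
$$
Let $\nu^J$ be $|J|$ times the image of $\nu$ under the increasing affine map of $[0,1)$ onto $J$, and let
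$$
R\nu=\nu^{[0,1/2)}+\nu^{[1/2,1)},\qquad H\nu=\nu^{[0,1/2)}.
$$
The recursion \eqref{rec} for $\nu^J$ inside $J$ is a copy of that for $\nu$, and $X(\nu)=\lim_N\Phi(M_N([0,1)))$. Hence
\begin{equation}\label{ops}
X(R\nu)=\Phi(X(\nu)),\qquad X(H\nu)=\Phi(X(\nu)/2).
\end{equation}
In particular, $X(H^d\nu)\ge2^{-d}X(\nu)$.

Put $\omega_0(t)=(\sqrt t-1)^+/10$, and let $\delta_0$ be the unit mass at the left end of $[0,1)$. If $\omega\le\omega_0$, then
\begin{equation}\label{dil}
X(H^d\nu)\le2^{1-d}X(\nu),\qquad X(n\delta_0)\le2n .
\end{equation}
Indeed, let $0<x_0<\infty$, $t_k=x_k/2$, $x_{k+1}=\Phi(t_k)$. The ratio $\omega(t)/t$ vanishes for $t\le1$ and is at most $t^{-1/2}/10$ for $t>1$. So $t_{k+1}\le0.55\,t_k$, and
$$
\sum_k\frac{\omega(t_k)}{t_k}\le\frac1{10}\sum_{i\ge0}0.55^{i/2}<\log2 .
$$
Thus $x_d\le2^{1-d}x_0$, which gives the first inequality. For the second, note that for $n\delta_0$ we have $\Phi(M_N([0,1)))=x_{N+1}$ when $x_0=2^{N+1}n$.
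\medskip

(b) {\it The test measures.} For each non-empty finite sequence $s$ of positive integers we define a measure $\nu_s$ with finitely many atoms. Let $\nu_{(n_0)}=n_0\delta_0$. If $s=(n_0,\dots,n_{j-1})$, put
$$
\beta_s=j+X_{\omega_0}(\nu_s),\qquad\nu_{(s,n)}=H^dR^{2n}\nu_s,\quad\text{where }4n\beta_s\le2^d<8n\beta_s .
$$
By \eqref{ops} and \eqref{dil}, all $\beta_s$ are finite. Clearly $\|\nu_{(s,n)}\|\le1$. We claim that
\begin{gather}
\omega(n_0)\ge1,\ \ X(\nu_s)\ge n_0,\ \ \omega(n)\ge8n_0\beta_s\ \implies\ X(\nu_{(s,n)})\ge n_0,\label{on}\\
\omega\le\omega_0,\ \ \omega(2n^2)\le j\ \implies\ X(\nu_{(s,n)})\le1.\label{off}
\end{gather}
Let $x=X(\nu_s)$, and let $\Phi^k$ denote the iterates of $\Phi$. In the situation of \eqref{on} we have $\Phi^n(x)\ge n$, and then $\Phi^{2n}(x)\ge n\omega(n)\ge2^dn_0$. This proves \eqref{on}.

In the situation of \eqref{off} we have $\sqrt{\Phi(t)}\le\sqrt t+1/20$, so $\Phi^k(x)\le2\max(x,n^2)$ for $k\le2n$. If $x\ge n^2$, then $\Phi^{2n}(x)\le2x$. Otherwise each of the $2n$ steps adds at most $j$. In both cases $\Phi^{2n}(x)\le2n(x+j)\le2n\beta_s$, and \eqref{dil} gives \eqref{off}.
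\medskip

(c) {\it The measure.} Let $\Sigma$ be the countable set of sequences $s=(n_0,\dots,n_p)$ with $p\ge1$. Choose disjoint arcs $I_s=[2^{-k_s},2^{1-k_s})$, $s\in\Sigma$, and put $\ell_s=n_0/|I_s|$. For $\mathcal A\subset\Sigma$ let
$$
\mu_{\mathcal A}=\sum_{s\in\mathcal A}(R^{\ell_s}\nu_s)^{I_s}.
$$
Then $\|\mu_\Sigma\|\le1$, and the atoms of $\mu_\Sigma$ form a sequence tending to the point $1\in\T$. We take $\Theta=S_{\mu_\Sigma}$. Each $S_{\mu_{\mathcal A}}$ is a subproduct of $\Theta$, and its set of indices depends continuously on $\mathcal A$.

We need two estimates. First,
\begin{equation}\label{low}
s\in\mathcal A,\ \ \omega(n_0)\ge1,\ \ X(\nu_s)\ge n_0\ \implies\ \E_\omega(\mu_{\mathcal A})\ge n_0 .
\end{equation}
Indeed, each application of $R$ then preserves the mass and increases $X$ by at least $1$, so $\E_\omega(\mu_{\mathcal A})\ge|I_s|\,\E_\omega(R^{\ell_s}\nu_s)\ge|I_s|\ell_s$. Second,
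\begin{equation}\label{up}
\omega(t_*)=0,\ \ X(\nu_s)\le t_*\text{ for all }s\in\mathcal A\ \implies\ \E_\omega(\mu_{\mathcal A})\le t_* .
\end{equation}
Indeed, now $X(R^{\ell_s}\nu_s)\le t_*$ by \eqref{ops}, so for all $N$ and $s\in\mathcal A$,
$$
\mu_{\mathcal A}(I_s)+\sum_{J\subset I_s,\ |J|\ge2^{-N}}|J|\,\omega(M_N(J))\le t_*|I_s| .
$$
By induction in \eqref{rec}, $M_N(I)\le t_*$ for every $I$ contained in no $I_s$, $s\in\mathcal A$. Such arcs contribute nothing to the entropy, and \eqref{up} follows.

For $\omega=\min(\omega_0,1)$, \eqref{off} and \eqref{up} give $\E_\omega(\mu_\Sigma)\le1$. Since $\omega\ge\mathbf 1_{(121,\infty)}$, the function $\Theta$ satisfies the conditions of Theorem~\ref{T2}.
\medskip

(d) {\it Trees.} A tree is a set $\mathcal T$ of finite sequences of positive integers that contains the initial segments of its elements. Let $\mathcal A(\mathcal T)$ consist of those $s\in\Sigma$ which do not dominate, coordinatewise, any element of $\mathcal T$ of the same length. Whether $s\in\mathcal A(\mathcal T)$ depends only on the membership in $\mathcal T$ of finitely many sequences, so the map $\mathcal T\mapsto\mathcal A(\mathcal T)$ is continuous. Put $\mu=\mu_{\mathcal A(\mathcal T)}$. We claim that
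\begin{equation}\label{tree}
S_\mu\text{ is wepable}\iff\mathcal T\text{ has an infinite branch}.
\end{equation}

Let $(m_0,m_1,\dots)$ be a branch. Choose a continuous unbounded gauge $\omega\le\omega_0$ with $\omega(2m_j^2)\le j$ for all $j\ge0$, and put $t_*=2m_0^2$. If $s=(n_0,\dots,n_p)\in\mathcal A(\mathcal T)$, then $n_j<m_j$ for some $j\le p$. Hence $X(\nu_{(n_0,\dots,n_j)})\le t_*$, by \eqref{dil} if $j=0$ and by \eqref{off} if $j\ge1$. Since $\omega(t_*)=0$, the operations $R$ and $H$ preserve this inequality, so $X(\nu_s)\le t_*$. By \eqref{up} and Theorem~\ref{T1}, $S_\mu$ is wepable.

Suppose that $\mathcal T$ has no infinite branch, and let $\omega$ be any continuous unbounded gauge. Take any $n_0$ with $\omega(n_0)\ge1$. We have $X(\nu_{(n_0)})\ge n_0$, and by \eqref{on} we can choose $n_1,n_2,\dots$ successively so that $X(\nu_{(n_0,\dots,n_p)})\ge n_0$ for all $p$. The elements of $\mathcal T$ dominated by initial segments of $(n_j)$ form a finitely branching tree, which is finite by K\"onig's lemma. So $(n_0,\dots,n_p)\in\mathcal A(\mathcal T)$ for large $p$, and $\E_\omega(\mu)\ge n_0$ by \eqref{low}. As $n_0$ can be arbitrarily large, $\E_\omega(\mu)=\infty$. By Theorem~\ref{T1}, $S_\mu$ is not wepable. This proves \eqref{tree}. The empty tree shows that $\Theta$ itself is not wepable.
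\medskip

(e) {\it Conclusion.} The trees with an infinite branch form a complete analytic set \cite[Theorem~27.1]{Kec}, and \eqref{tree} reduces it continuously to the set in the theorem. The latter set is analytic. Indeed, in Theorem~\ref{T1} it suffices to use the gauges $\sum_k\mathbf 1_{(t_k,\infty)}$, where $(t_k)$ is a strictly increasing sequence of positive integers, and the finiteness of the entropy is a Borel condition on the pair $(\Lambda,(t_k))$.

Finally, the atoms of $\mu_\Sigma$ have the form $(n_0\delta_0)^J$, with disjoint arcs $J$. To get a Blaschke product, replace each of them by $n_0$ distinct zeros in $T(J)$ of modulus $|z_J|$. The mass of $Q(I)$ drops to $0$ if $I$ is a proper subarc of such a $J$, and is unchanged otherwise. The upper bounds for the entropy persist by monotonicity. The lower bounds persist as well: the recursions \eqref{ops} remain the same, and the starting value $X(\nu_{(n_0)})$ is replaced by $\Phi(n_0)\ge n_0$. So \eqref{tree} remains true.
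\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}:]
(a) We refine the count of zeros in a disc that opens the proof of \cite[Proposition~1]{B}. Put $\gamma=4\pi/(3\sqrt3)$, and suppose that $\eta_\Theta(\eps)\ge\exp(-\alpha/\eps^2)$ for small $\eps$, where $0<\alpha<\gamma$. It suffices to show that $P\sigma_\Theta$ is bounded, for then the singular measure vanishes and $\sigma_\Theta$ is a Carleson measure.

Suppose that $t_n=P\sigma_\Theta(\varphi_n(0))\to\infty$ for some automorphisms $\varphi_n$. Let $\Theta_n=\Theta\circ\varphi_n$ and $u_n=t_n^{-1}\log(1/|\Theta_n|)$. Then $\eta_{\Theta_n}=\eta_\Theta$ and $\|\sigma_{\Theta_n}\|=t_n$. By \eqref{har}, \eqref{mod}, and the identity $\int_\D\log(1/\rho(z,\lambda))\,dm_2(z)=\frac\pi2(1-|\lambda|^2)$,
$$
u_n(z)\ge\frac{1-|z|}{4},\qquad\int_\D u_n\,dm_2\le\pi .
$$
By the compactness theorem for subharmonic functions and the Hartogs lemma \cite[Theorem~4.1.9]{H}, we may assume that $u_n$ converge in $L^1_{\rm loc}$ to a superharmonic function $U>0$, and that $\liminf_n\inf_\Omega u_n\ge\inf_\Omega U$ for every compact $\Omega\subset\D$.

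Let $\Omega\subset\D$ be a closed disc, $q=\max_\Omega(1-|z|^2)$, $0<a<\inf_\Omega U$, and $\eps_n=\sqrt{\alpha/(at_n)}$. For large $n$ we have $|\Theta_n|<e^{-at_n}\le\eta_\Theta(\eps_n)$ on $\Omega$. Hence $\Omega$ is covered by the Euclidean discs of radius $q\eps_n/(1-\eps_n)$ centered at the zeros of $\Theta_n$. By Kershner's theorem \cite{Ker}, the least number of discs of radius $r$ covering $\Omega$ is asymptotic to $2m_2(\Omega)/(3\sqrt3\,r^2)$ as $r\to0$. The measures $-\Delta u_n$ have mass $2\pi/t_n$ at each zero and converge weakly to $-\Delta U$. Therefore
$$
(-\Delta U)(\Omega)\ge\frac\gamma\alpha\cdot\frac{a\,m_2(\Omega)}{q^2}.
$$
Shrinking $\Omega$ to its center, and using the lower semicontinuity of $U$ and the Lebesgue differentiation theorem, we get $-\widetilde\Delta U\ge(\gamma/\alpha)U$ in the sense of distributions.

Let $g(x)$ be the mean of $U$ over $|z|=e^{-x}$. This is a positive concave function, and for some $b>0$ and all small $x>0$,
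$$
-g''\ge\frac{\gamma}{\alpha}\cdot\frac{g}{4\sinh^2x}\ge\Bigl(\frac14+b^2\Bigr)\frac g{x^2}.
$$
The function $v(x)=\sqrt x\sin(b\log x)$ solves $-v''=(1/4+b^2)v/x^2$. Take two small consecutive zeros $x_1<x_2$ of $v$ between which $v>0$. Integrating by parts, we obtain
$$
0\le\int_{x_1}^{x_2}(gv''-vg'')=g(x_2)v'(x_2)-g(x_1)v'(x_1)<0,
$$
a contradiction.
\medskip

(b) For the example we work in the upper half-plane, where $\rho(z,w)=|z-w|/|z-\bar w|$, and use horizontal rows of zeros, as in \cite{NV}. For $j\ge2$ let
$$
\Lambda_j=\bigl\{\lambda\in j^6(\mathbb Z+e^{i\pi/3}\mathbb Z):j^8-j^6\le\Im\lambda\le(j+1)^8+j^6\bigr\}.
$$
This set consists of $(16/\sqrt3+o(1))j$ rows $\lambda+a\mathbb Z$, with step $a=j^6$ and height $h=\Im\lambda=(1+o(1))j^8$. Always $h\ge a$. The Blaschke product of such a row is, up to a unimodular constant,
$$
B_{\lambda,a}(z)=\frac{e^{2\pi iz/a}-e^{2\pi i\lambda/a}}{1-e^{2\pi i(z-\bar\lambda)/a}} .
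$$
Let $y=\Im z$, and suppose that $\rho(z,\Lambda_j)\ge\eps$ for all $j$. Then $|z-\lambda|\ge\eps h\ge\eps a$ for every $\lambda$ in the row. Factoring the larger exponential out of the numerator, we find that
$$
\log\frac1{|B_{\lambda,a}(z)|}\le\frac{2\pi\min(y,h)}a+
\begin{cases}Ce^{-2\pi|y-h|/a},&|y-h|\ge a,\\ C+\log(1/\eps),&|y-h|<a.\end{cases}
$$
Let $k^8\le y<(k+1)^8$, $k\ge0$. If $|j-k|\ge2$, then $|y-h|\ge(j-1)a$ for all rows of $\Lambda_j$. In each of the remaining (at most three) sets $\Lambda_j$, the heights form an arithmetic progression with difference $\sqrt3\,a/2$. So the second terms add up to at most $C\log(e/\eps)$. The sum of the first terms is a finite increasing function of $y$, and as $y\to\infty$ it is asymptotic to
$$
\frac{32\pi}{\sqrt3}\sum_{j\ge2}\frac{\min(y,j^8)}{j^5}\sim\frac{16\pi}{\sqrt3}\sqrt y .
$$
In particular, the rows together are the zeros of a Blaschke product $B$.

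Each $z$ with $k^8\le y<(k+1)^8$, $k\ge2$, lies within Euclidean distance $k^6/\sqrt3$ of $\Lambda_k$. Hence
$$
\rho^2(z,Z(B))\le\frac{1+o(1)}{12\sqrt y},\qquad y\to\infty .
$$
The number of zeros in $D(iy,1/2)$ is therefore unbounded, and $B$ is not a Carleson--Newman product. Moreover, $\rho(z,Z(B))\ge\eps$ implies that $\sqrt y\le(1+o(1))/(12\eps^2)$ as $\eps\to0$. Consequently,
$$
\limsup_{\eps\to0}\ \eps^2\log\frac1{\eta_B(\eps)}\le\frac{16\pi}{12\sqrt3}=\gamma,
$$
and by (a) equality holds.
\end{proof}

\end{document}
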